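# Stable ion Coulomb crystals of arbitrary length in a linear Paul trap for cavity QED studies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an ideal linear Paul trap supports three-dimensional ion Coulomb crystals of any length and any ion number at fixed density and fixed rf drive. The crystals are exact periodic solutions of the time-dependent equations of motion and have no exponentially growing mode. The Mathieu parameter must be small, but the explicit condition on it depends only on the logarithm of the crystal radius. We also show that no stable static crystal has a vibrational frequency above the plasma frequency. Finally, we bound the number of ions in an optical cavity mode. For the cavity and density with which about 2000 ions have been confined in the mode, we obtain more than 6000. The results are analytical and apply at zero temperature.

## 1 Introduction

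Ion Coulomb crystals are attractive media for Cavity Quantum ElectroDynamics (CQED), since they combine long storage times with a collectively enhanced interaction. With $N_c$ ions in the cavity mode, the single-ion coupling $g_0$ is replaced by $g_0\sqrt{N_c}$. The figure of merit is the cooperativity $\mathcal C=g_0^2N_c/2\kappa\gamma$, where $\kappa$ and $\gamma$ are the field and dipole decay rates.

Herskind et al. [1] loaded crystals of about $10^5$ calcium ions into a trap containing an 11.8 mm cavity. They reached $N_c$ slightly above 2000, which corresponds to $\mathcal C\simeq13$. Collective strong coupling, with cooperativities up to about 8, was subsequently measured [2,3]. We know of no substantially larger $N_c$ for an ion crystal. The limit in Ref. [1] arose because crystals longer than a few millimeters became unstable, which the authors attributed to rf heating.

It is therefore natural to ask whether a stable crystal exists at all lengths. Floquet treatments of general three-dimensional crystals assume a periodic solution or find one numerically, and even two ions can lack a stable crystal when one ion is stably trapped [4]. Standard averaging requires a nondegenerate equilibrium and a perturbation that is small compared with its softest mode. It gives no bound uniform in the length, because that mode softens as the crystal grows. For crystalline beams, resonance with the drive is avoided when all phonon frequencies lie below half the drive frequency. This condition has been examined for particular structures and by simulation [5,6].

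Here we establish existence and linear stability, uniformly in the length and without any assumption on the crystal structure. To our knowledge, neither this result nor the general frequency bound used in its proof has been given before. We do not report an experiment, and the proof requires a much smaller Mathieu parameter than that of Ref. [1].

Section 2 describes the model and states the main result. Section 3 derives the frequency bound, and section 4 constructs the crystals. Section 5 treats the number of ions in the cavity mode, and section 6 concludes.

## 2 Model of the trap

We consider $N$ classical ions of mass $M$ and charge $Q$ in an ideal quadrupole field, without damping or image charges:

$$\ddot x_i+A(t)x_i=\frac{Q^2}{4\pi\epsilon_0M}\sum_{j\ne i}\frac{x_i-x_j}{|x_i-x_j|^3},\qquad A=\omega_z^2\,\mathrm{diag}(-\tfrac12,-\tfrac12,1)+\varepsilon\Omega^2D\cos\Omega t. \tag{1}$$

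Here $D=\mathrm{diag}(1,-1,0)$ and $\varepsilon=q/2$. The Mathieu parameter is $q=2QU_{rf}/Mr_0^2\Omega^2$, for rf voltage $U_{rf}$ and electrode distance $r_0$. Except in section 3, we take $\varepsilon\le0.006$ and $0<\omega_z\le\varepsilon\Omega$. Brackets $\langle\cdot\rangle$ denote the average over an rf period.

The trap-driven micromotion can be separated exactly. Let $\mathcal GF$ be the periodic, zero-mean solution of $-\ddot h=F-\langle F\rangle$. Up to a constant, the kernel of $\mathcal G$ is $(\Omega t-\pi)^2/2\Omega^2$ on one period. Subtracting its median gives $\|\mathcal G\|\le\pi^2/8\Omega^2$ in the supremum norm, so $\|\mathcal GA\|\le1.25\varepsilon$.

The equation $\sigma=\mathcal G[A(1+\sigma)]$ thus has a unique solution. It is diagonal, has $\sigma_{zz}=0$, and satisfies

$$|\sigma|\le1.008\,\varepsilon,\qquad|\sigma-\varepsilon D\cos\Omega t|\le1.26\,\varepsilon^2,\qquad\langle|\sigma|^2\rangle^{1/2}\le0.716\,\varepsilon. \tag{2}$$

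With $S=1+\sigma$, the matrix $\ddot S+AS=\bar A=\mathrm{diag}(\omega_r^2,\omega_r^2,\omega_z^2)$ is constant. It defines the effective potential $V(y)=\frac12y\cdot\bar Ay$ and the plasma frequency $\omega_p^2=2\omega_r^2+\omega_z^2$. Averaging the equation for $S$ against $\cos\Omega t$ and using (2) gives $|\langle\sigma_{xx}\cos\Omega t\rangle-\varepsilon/2|\le\varepsilon^3$. Hence $\omega_p^2$ equals $\varepsilon^2\Omega^2$ up to a relative error $2\varepsilon^2$.

The associated density is $\rho=\epsilon_0M\omega_p^2/Q^2$. We measure lengths in units of $a=(3/4\pi\rho)^{1/3}$ and times in units of $\sqrt3/\omega_p$. Then $\Delta V=3$ and $\Omega^{-2}\le0.3334\,\varepsilon^2$, and the right side of (1) is $-\nabla_iU$ with $U=\sum_{i<j}|x_i-x_j|^{-1}$. The operator $\mathcal T=(1-\mathcal GA)^{-1}\mathcal G$ annihilates constants and obeys

$$\|\mathcal T\|\le0.42\,\varepsilon^2. \tag{3}$$

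In the cold fluid model [7], the ions uniformly fill a spheroid $\Gamma$ of radius $R$ and half-length $L$, with $N=R^2L$. We assume $\omega_z\le\omega_r$, so that $L\ge R$. Any such aspect ratio can be selected through $\omega_z$. By the classical formula for a uniform ellipsoid [8], its potential $\phi_\Gamma$ satisfies $V+\phi_\Gamma=c+\zeta$, where $c$ is constant and

$$\zeta=\frac{3N}{4}\int_0^\infty\Big(\frac{r_\perp^2}{R^2+s}+\frac{z^2}{L^2+s}-1\Big)_+\frac{ds}{(R^2+s)\sqrt{L^2+s}}.$$

Thus $\zeta$ vanishes on $\Gamma$. Using $L^2/(L^2+s)\ge R^2/(R^2+s)$ bounds the integral below by that for a sphere:

$$\zeta\ge R^2\frac{(\mu-1)^2(\mu+2)}{2\mu}\qquad\text{for}\quad\mu=\Big(\frac{r_\perp^2}{R^2}+\frac{z^2}{L^2}\Big)^{1/2}\ge1. \tag{4}$$

The spheroid serves only as a reference shape. Our main result concerns the discrete ions.

**Theorem.** *Let $L\ge R\ge5$, with $N=R^2L$ an integer, and suppose that*

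$$q^2(6+\ln R)\le10^{-3}. \tag{5}$$

*Then (1) has a solution with the period of the rf field and with the following properties.*

1. *The mean positions $X_i=\langle x_i\rangle$ are at least $0.85$ apart and lie in $(1+5q)\Gamma$.*
2. *The micromotion satisfies $|x_i-SX_i|\le23q^3R$.*
3. *All $6N$ Floquet multipliers have the form $e^{\pm2\pi i\nu/\Omega}$, with $\nu$ real and $0\le\nu\le2\omega_p/\sqrt3$.*

Condition (5) contains neither $L$ nor $N$. At $q=0.01$ it allows every radius from $5a$ to $54a$, and at $q=0.005$ every radius up to $e^{34}a$. Throughout, stability of a periodic solution means property 3.

## 3 Vibrational frequencies of a crystal

Let $H$ be a real, symmetric, positive semidefinite $3N\times3N$ matrix. Suppose that each $3\times3$ block $H_{ij}$ is symmetric, with trace $t_i\delta_{ij}$. We claim that

$$H\le\mathrm{diag}(t_1,\dots,t_N)\otimes1_3. \tag{6}$$

To see this, let $J_\alpha\xi=e_\alpha\times\xi$ for the three Cartesian unit vectors $e_\alpha$. Contraction of two Levi-Civita symbols gives $\sum_\alpha J_\alpha^TZJ_\alpha=(\mathrm{tr}Z)1_3-Z^T$ for every $3\times3$ matrix $Z$. Letting $J_\alpha$ act on all ions at once, we obtain

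$$H+\sum_\alpha J_\alpha^THJ_\alpha=\mathrm{diag}(t_1,\dots,t_N)\otimes1_3.$$

Every term on the left is positive semidefinite, which proves (6). As a matrix inequality, this is an instance of the reduction criterion of entanglement theory [9]. Applied to Coulomb crystals, it extends the Kohn sum rule for periodic lattices [10] to arbitrary finite structures.

Indeed, the Hessian of $1/r$ is symmetric and traceless. The Hessian of the total energy at any local minimum in a static trap therefore meets the hypotheses, with $t_i$ the Laplacian of the potential confining ion $i$. For identical ions in a harmonic trap, every normal mode obeys

$$\omega^2\le\omega_x^2+\omega_y^2+\omega_z^2=\omega_p^2. \tag{7}$$

This holds for every ion number and shape, including metastable crystals with defects. For mixtures the bound is $\omega^2\le\max_it_i/M_i$. The constant cannot be lowered, since a center-of-mass mode approaches it when one trap frequency dominates.

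The bound can also be nearly attained by large prolate crystals. For the 1265-ion crystal of Ref. [11], with trap frequencies 1.55, 1.38 and 0.422 MHz, it gives 2.12 MHz. The spectrum calculated in that work ends at about 2.1 MHz.

Within the pseudo-potential approximation, (7) implies that absorbing one rf quantum requires at least $\Omega/\omega_p=2/q$ phonons, however long the crystal. We now turn to the exact dynamics.

## 4 Construction of the crystal

We eliminate the micromotion by a saddle-point reduction of the Amann–Zehnder type [12] and minimize the resulting energy over well-separated configurations. The main task is to show, uniformly in $L$, that the minimum does not lie on the boundary of this set.

We write $r_{ij}=|X_i-X_j|$ and $\Lambda=47(6+\ln R)$, so that (5) gives $\varepsilon^2\Lambda\le0.012$. We repeatedly use that the $n$th derivative of $1/r$, as a multilinear form, has norm $n!/r^{n+1}$.

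**Sums over the ions.** Call a configuration *admissible* if all $r_{ij}\ge0.8$ and all ions are within $1.2R$ of the axis. Call it *nearly admissible* if it results from an admissible one by moving at most one ion to any point at distance at least $0.4$ from the others. Then, for every $i$,

$$\sum_{j\ne i}r_{ij}^{-3}\le\Lambda. \tag{8}$$

For the proof, fix a point $y$ and consider those ions of an admissible configuration that are at distances $r_j\ge0.8$ from it. The balls of radius $0.4$ around them are disjoint, avoid the ball of radius $0.4$ around $y$, and lie in a cylinder of radius $1.28R$.

Since $r^{-3}$ is subharmonic, $r_j^{-3}$ is at most its mean over the $j$th ball. The integral of $\min(r^{-3},0.4^{-3})$ over the cylinder is largest when $y$ is on the axis. Consequently

$$\sum_jr_j^{-3}\le\frac{3}{0.4^3}\Big[\ln(3.2R)+\frac43-\ln2\Big]\le47\ln R+85.$$

Ions closer than $0.8$ to $y$ subtend mutual angles above $60^\circ$, so there are at most twelve, the kissing number in three dimensions. They add at most $12/0.4^3<188$ to the sum for the moved ion. For any other ion, the moved one adds less than 16. This proves (8).

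Let $r_{\perp j}$ be the transverse distance from $y$ to ion $j$. On the $j$th ball the distance to $y$ is at most $1.5r_j$, and both $r_\perp$ and $r_\perp^2$ are convex. Averaging over the balls and using $\int r^{-3}dz=2/r_\perp^2$ gives

$$\sum_j\frac{r_{\perp j}^2}{r_j^3}\le130R^2,\qquad\sum_j\frac{r_{\perp j}}{r_j^3}\le205R. \tag{9}$$

These bounds hold for any $y$ with all $r_j\ge0.8$. The second constant leaves room for one further ion outside the cylinder.

**Elimination of the micromotion.** For nearly admissible $X$, put $x_i=SX_i+u_i$ with $\langle u_i\rangle=0$. The oscillating part of (1) is equivalent to

$$u_i=\mathcal T[\nabla_iU(x)-\nabla_iU(X)]. \tag{10}$$

We solve this among continuous periodic functions with $|u_i-u_j|\le0.07\varepsilon r_{ij}$. The total displacement $v=\sigma X+u$ then satisfies $|v_i-v_j|\le sr_{ij}$ with $s=1.08\varepsilon$.

Along the segment $Y=X+\theta v$, $0\le\theta\le1$, the derivative of $\nabla_iU$ is $\sum_jT(Y_i-Y_j)(v_i-v_j)$. Here $T=(3nn^T-1)/r^3$ for a vector of length $r$ and direction $n$. Compare ions $i$ and $k$, and put $d=|Y_i-Y_k|$ and $s'=s/(1-s)$. For a third ion at distances $r\le r'$ from these two,

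$$\|T-T'\|\le\frac{6d}{r^4}+\frac{3d}{r'^4},$$

because $\|nn^T-n'n'^T\|\le d/r'$. The displacement difference on the shorter bond is at most $s'r$, and $|v_i-v_k|\le s'd$. The third ion's contributions to the two derivatives therefore differ by at most

$$s'r\|T-T'\|+2s'd/r'^3\le6s'd\,(r^{-3}+r'^{-3}).$$

The pair $i,k$ itself contributes at most $4s'/d^2$, which obeys the same bound with $r=r'=d$. Summing with (8) and integrating over $\theta$, we find that the brackets in (10) for $i$ and $k$ differ by at most

$$12s(1+s)(1-s)^{-4}\Lambda r_{ik}\le13.4\,\varepsilon\Lambda r_{ik}.$$

By (3), the right sides of (10) differ by less than $0.068\varepsilon r_{ik}$. The chosen set is thus mapped strictly into itself.

Let $C$ be the Hessian of $U$. Summing block norms along a row gives

$$\|C(x)\|\le4.1\Lambda,\qquad\|C(x)-C(X)\|\le13.4\,\varepsilon\Lambda, \tag{11}$$

both in the Euclidean norm and in the maximum norm over ions. Hence (10) is a contraction, with constant $0.42\varepsilon^2\cdot4.1\Lambda<0.021$. Its solution $u(X)$ is smooth in a neighborhood of $X$, by the implicit function theorem.

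Suppose now that all $r_{ij}\ge0.8$. Let $F_\infty$ and $u_\infty$ be the maxima, over ions and times, of the norms of the bracket in (10) and of $u_i$. By (2), (8) and (9), $F_\infty\le2.05(1.008\cdot205\,\varepsilon R+2\Lambda u_\infty)$. Together with (3), this yields

$$F_\infty\le433\,\varepsilon R,\qquad u_\infty\le182\,\varepsilon^3R, \tag{12}$$

which will give property 2.

**The reduced energy.** Define

$$B[h]=\langle|\dot h|^2-h\cdot Ah\rangle,\qquad\mathcal M(X,u)=\langle U(SX+u)\rangle-\tfrac12\sum_iB[u_i].$$

Equation (10) says that $\mathcal M$ is stationary in $u$. Its second variation is $-\mathcal E$, where

$$\mathcal E[\xi]=\langle|\dot\xi|^2-\xi^*K\xi\rangle,\qquad K=A+C(x),$$

and $A$ acts on each ion.

The first bound in (11) remains valid on the larger convex set $|u_i-u_j|\le0.14\varepsilon r_{ij}$, and gives $\|K\|\le0.023\Omega^2$ there. For zero-mean $h$, Fourier expansion then shows that $\mathcal E[h]\ge0.977\Omega^2\langle|h|^2\rangle$, and likewise $B[h]\ge0$. So $u(X)$ maximizes $\mathcal M$ on this larger set.

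Set $W(X)=\sum_iV(X_i)+\mathcal M(X,u(X))$. Differentiation gives

$$\nabla_iW=\bar AX_i+\langle S\nabla_iU\rangle,\qquad\Xi\cdot\nabla^2W\,\Xi=-\min_{\langle h\rangle=0}\mathcal E[S\Xi+h]. \tag{13}$$

By (10), the residual $\ddot x_i+Ax_i+\nabla_iU$ is constant in time. Multiply it by $S$ and average. Since $\langle S(\ddot u_i+Au_i)\rangle=\bar A\langle u_i\rangle=0$, the residual equals $\nabla_iW$. Every critical point of $W$ is therefore an exact periodic solution of (1).

**Moving one ion.** Remove ion $i$ from an admissible configuration, leaving $X'$, and reinsert it at $y$. Put $r_j=|y-X_j|$ and write

$$W(X',y)-W(X')=\Phi_i(y)+P(y),\qquad\Phi_i(y)=V(y)+\sum_{j\ne i}\frac1{r_j}.$$

The function $P$ contains all corrections to the static picture. We need two estimates:

$$\sup P-\inf P\le\delta:=28q^2R^2\qquad\text{on }\{y:\text{all }r_j\ge0.8\}, \tag{14}$$

$$\|\nabla^2P\|\le\tfrac14\qquad\text{on }\{y:\text{all }r_j\ge0.4\}. \tag{15}$$

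To prove (14), expand each interaction with ion $i$ in $v_i-v_j$. The linear term has zero mean. The remainder lies between $-0.511$ and $1.022$ times $|v_i-v_j|^2/r_j^3$. If all $|u_j|$ obey the bound in (12), then (2), (8) and (9) give

$$\sum_j\frac{\langle|v_i-v_j|^2\rangle}{r_j^3}\le\big(0.716\sqrt{130}\,\varepsilon R+364\,\varepsilon^3R\sqrt\Lambda\big)^2\le71\varepsilon^2R^2.$$

For an upper bound on $P$, use the maximizer for $(X',y)$, with ion $i$ omitted, as a trial function for $X'$. Dropping $-B[u_i]/2$ gives $P\le73\varepsilon^2R^2$.

For a lower bound, extend the maximizer for $X'$ by $u_i=u_k$, where $k$ is the ion nearest to $y$. This lies in the larger convex set, because $r_{kj}\le2r_j$. Moreover, $B[u_k]=\langle u_k\cdot\nabla_kU\rangle\le u_\infty F_\infty\le3\varepsilon^2R^2$. Hence $P\ge-38\varepsilon^2R^2$, and (14) follows.

To prove (15), let $\Xi$ displace ion $i$ alone by a unit vector $n$. From (13),

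$$n\cdot\nabla^2P\,n=\big[\langle S\Xi\cdot C(x)S\Xi\rangle-\Xi\cdot C(X)\Xi\big]+\max_{\langle h\rangle=0}\big\{2\langle h\cdot C(x)S\Xi\rangle-\mathcal E[h]\big\}.$$

In the last term we may subtract the constant vector $C(X)\Xi$ from $C(x)S\Xi$. By (2) and (11), the difference has norm at most $17.6\varepsilon\Lambda$. That term thus lies between $0$ and $(17.6\varepsilon\Lambda)^2/(0.977\Omega^2)<0.016$.

In the square bracket, replace $(\sigma,v)$ by $(\theta\sigma,\theta v)$ and expand in $\theta$. The linear term again averages to zero. With $s(t)=|\sigma(t)|+0.07\varepsilon$, the second derivative of the $j$th pair term is at most

$$(24+24+4)\,s^2(1+s)^2(1-s)^{-5}r_j^{-3}\le56\,s^2r_j^{-3}$$

in absolute value. The three coefficients come from the fourth, third and second derivatives of $1/r$. The bracket is therefore bounded by $28(0.786\varepsilon)^2\Lambda<0.21$, which proves (15).

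**The minimum is interior.** We use two maximum principle arguments known for static Coulomb systems [13,14], the first of which is due to Lieb.

(a) Let $f$ be $\sum_{j\ne i}1/r_j$ plus a confining quadratic polynomial with Laplacian $3/b^3$. Then every global minimum of $f$ has all $r_j\ge b$. Indeed, $\psi=1/r_j+r_j^2/2b^3-3/2b$ is positive for $r_j<b$ and vanishes at $r_j=b$. The difference $f-\psi$ is superharmonic in this ball, so $f$ inside exceeds its minimum on the surface.

(b) With $m_i=\min\Phi_i$, we have $\zeta\le\Phi_i-m_i$. Indeed, $\Phi_i=c+\zeta+p$, where $p=\sum_{j\ne i}1/r_j-\phi_\Gamma$. The function $p$ is superharmonic outside $\Gamma$ and tends to zero from below at infinity, since its total charge is $-1$. It therefore attains its minimum on $\Gamma$, so $m_i=c+\min p$, and the claim follows.

The trial function $u=0$ shows that $W\ge\sum_iV(X_i)$. Hence $W$ attains a minimum over admissible configurations, and we let $X$ be a minimizer.

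By (a) and (b), moving ion $i$ to a global minimum of $\Phi_i$ gives an admissible configuration, whose energy is at least $W(X)$. Now let $y$ be any point with all $r_j\ge0.8$ and $W(X',y)\le W(X)$. Comparison using (14) gives

$$\Phi_i(y)\le m_i+\delta. \tag{16}$$

By (b), $\zeta(y)\le28q^2R^2$, and (4) places $y$ in $(1+5q)\Gamma$. This applies in particular to $y=X_i$. Since $5q\le0.06$, the radial constraint is not active.

It remains to examine the separation. The open balls of radius $0.4$ around the other ions are disjoint. Any $y$ outside them can be joined to $X_i$ by a path that avoids them and has length at most $\frac\pi2|y-X_i|$: take the straight segment and replace each chord by a great-circle arc. Integrating (15) twice along this path gives $W(X',y)-W(X)\le f(y)-f(X_i)$, where

$$f(y)=\Phi_i(y)+\nabla P(X_i)\cdot(y-X_i)+0.31\,|y-X_i|^2.$$

Let $y$ be a global minimum of $f$. By (a), it has all $r_j\ge(3/4.86)^{1/3}>0.85$. It also satisfies $W(X',y)\le W(X)$, so it lies in $(1+5q)\Gamma$, and $(X',y)$ is admissible.

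Minimality of $X$ now forces $f(X_i)=f(y)$. Thus $X_i$ is itself a global minimum of $f$, and is at least $0.85$ from the other ions.

No constraint is active, so $\nabla W(X)=0$ and $\nabla^2W(X)\ge0$. We have obtained an exact periodic solution with properties 1 and 2.

**Stability.** Small deviations from this solution obey $\ddot\xi+K(t)\xi=0$. Write $K=K_0+\tilde K$ with $K_0=\langle K\rangle$. By (11), for any constant vector $\Xi$,

$$\langle|\tilde K\Xi|^2\rangle\le\Big(\frac{\varepsilon\Omega^2}{\sqrt2}|D\Xi|+13.4\,\varepsilon\Lambda|\Xi|\Big)^2\le\frac{\varepsilon^2\Omega^4}{2}\,\Xi^*(D^2+0.16)\,\Xi.$$

Consider $\xi=e^{i\nu t}(\Xi+h)$, with $h$ periodic of zero mean and $0\le\nu\le2$. The part of $\mathcal E[\xi]$ that is quadratic in $h$ is at least $[(\Omega-2)^2-\|K\|]\langle|h|^2\rangle\ge0.96\Omega^2\langle|h|^2\rangle$. Completing the square gives

$$\mathcal E[\xi]\ge\Xi^*(\nu^2-H)\,\Xi,\qquad H=K_0+1.6(D^2+0.16). \tag{17}$$

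At $\nu=0$, equation (13) and $\nabla^2W\ge0$ provide for each $\Xi$ an $h$, linear in $\Xi$, with $\mathcal E\le0$. Hence $H\ge0$. The blocks of $K_0$ are symmetric and traceless, so (6) gives $H\le1.6\times2.48<4$. It follows that $\mathcal E$ is positive definite at $\nu=2$.

We finish by counting eigenvalue crossings, in the manner of Bott [15]. For small $\tau>0$, consider the self-adjoint operator $-(\partial_t+i\nu)^2-K-\tau$ on periodic functions. Its eigenvalues are discrete and continuous in $\nu$. At least $3N$ are negative at $\nu=0$, and all are positive at $\nu=2$.

Each of the lowest $3N$ eigenvalues therefore vanishes at some $\nu\in(0,2)$. This yields $3N$ independent Floquet solutions for $K+\tau$. Since $2<\Omega/2$, their multipliers lie on the open upper half of the unit circle, and complex conjugation supplies the remaining $3N$.

Multipliers depend continuously on $\tau$. Letting $\tau\to0$ proves property 3, because $2=2\omega_p/\sqrt3$ in our units. This completes the proof of the theorem.

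## 5 The number of ions inside the cavity mode

For a TEM$_{00}$ mode along the trap axis, with waist $w_0$ and Rayleigh range $z_R$, the effective ion number is [1,3]

$$N_c=\frac12\sum_jI(X_j),\qquad I=\frac{w_0^2}{w^2}e^{-2r_\perp^2/w^2},\qquad w^2=w_0^2\Big(1+\frac{z^2}{z_R^2}\Big).$$

As in those references, the factor $1/2$ averages over the phase of the standing wave. For at least one of any two phases in quadrature, the unaveraged sum is no smaller.

The sum is usually replaced by an integral over $\Gamma$. For our crystal, the error of this replacement can be bounded through the electric potential, an approach also used for static Coulomb gases [16].

Spread each ion over a spherical shell of radius $0.3$, and let

$$h=V+\sum_j\min\big(|y-X_j|^{-1},\,0.3^{-1}\big),\qquad m=\max_im_i.$$

Outside the shells, $h\ge\Phi_i$ for every $i$, so $h\ge m$. Inside each shell $\Delta h=3$. Hence $h\ge m-0.045$ everywhere.

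For an upper bound, note that $\Phi_i-m_i+(0.85^2-|y-X_i|^2)/2$ is harmonic and nonnegative in the ball of radius $0.85$ around $X_i$. By (16), its central value is at most $\delta+0.85^2/2$. Harnack's inequality bounds it on the shell by $0.85\cdot1.15/0.55^2$ times that value. Thus $h\le m+4.2+3.24\delta$ on every shell.

The function $\Theta=h-c-\zeta$ is the potential of the shells minus that of $\Gamma$. It vanishes at infinity and has zero mean on large spheres, so it attains both its maximum and its minimum. It is subharmonic away from the shells and superharmonic outside $\Gamma$. Its maximum is therefore attained on a shell, and its minimum on $\Gamma$. Since $\zeta\ge0$, with equality on $\Gamma$,

$$\sup\Theta-\inf\Theta\le\beta:=4.3+91q^2R^2.$$

Let $f$ be twice continuously differentiable and decay rapidly together with its derivatives. Apply Green's identity to $f$ and $\Theta$, subtracting from $\Theta$ the midpoint of its range. This gives

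$$\Big|\sum_jf(X_j)-\rho\int_\Gamma f\Big|\le\frac{\beta}{8\pi}\int|\Delta f|+\frac{0.3^2}{6}N\sup|\Delta f|. \tag{18}$$

The last term bounds the difference between shell averages and central values.

Assume $L\le z_R$ and take $f=\chi(z)I$. The cutoff $\chi$ is a quintic step, equal to 1 for $|z|\le1.06L$ and to 0 for $|z|\ge1.2L$. It equals 1 at every ion and has $|\chi'|\le15/L$ and $|\chi''|\le300/L^2$. With $\eta=2r_\perp^2/w^2$ and $\alpha=\partial_z\ln w^2$,

$$\Delta_\perp I=\frac{8(\eta-1)}{w^2}I,\qquad\partial_zI=\alpha(\eta-1)I,$$

$$\partial_z^2I=\Big[\alpha^2(\eta^2-4\eta+2)+\frac{2(\eta-1)}{z_R^2+z^2}\Big]I.$$

Since $|\alpha|\le1/z_R$, the supremum of $|\partial_z^2f|$ is at most $334/L^2$, and its transverse integral is at most $(\pi w_0^2/2)\,334/L^2$. The supremum of $|\Delta_\perp I|$ is $8/w_0^2$, and its transverse integral is $(8\pi/e)w_0^2/w^2$. Writing $N_{\rm fl}=\frac\rho2\int_\Gamma I$, we obtain from (18)

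$$|N_c-N_{\rm fl}|\le\beta\Big[\frac{z_R}{e}\arctan\frac{1.2L}{z_R}+\frac{26w_0^2}{L}\Big]+\frac{0.06N}{w_0^2}+\frac{3N}{L^2}. \tag{19}$$

For the fluid value, use $(1-z^2/L^2)/(1+z^2/z_R^2)\ge1-|z|/L$ to find

$$N_{\rm fl}=\frac{3w_0^2}{16}\int_{-L}^L\Big[1-e^{-2R^2(1-z^2/L^2)/w^2}\Big]dz\ge\frac{3w_0^2L}{8}\Big(1-\frac{w_0^2}{2R^2}\Big). \tag{20}$$

The prefactor is the expression $\rho\pi w_0^2l/4$ of Ref. [1], with $l=2L$.

We now insert the cavity of Ref. [1], for which $w_0=37\ \mu$m and $z_R=4.97$ mm. We also use its optimal $^{40}$Ca$^+$ density, $\rho=8.3\times10^8$ cm$^{-3}$, so that $a=6.6\ \mu$m and $\omega_p=2\pi\times0.96$ MHz.

Choose $q=0.01$, $R=10a$ and $L=750a$, which satisfy (5). The crystal contains 75000 ions, fewer than the 88000 of the crystal imaged in Ref. [1]. All mean positions are within 5.2 mm of the center, and hence between the mirrors. By property 2, the axial micromotion is below 2 nm.

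Equation (20) gives $N_{\rm fl}>7440$, while the right side of (19) is below 1420. With $(g_0,\kappa,\gamma)=2\pi\times(0.53,2.0,11)$ MHz, we conclude that

$$N_c>6000,\qquad g_0\sqrt{N_c}>2\pi\times41\ \text{MHz},\qquad\mathcal C>38. \tag{21}$$

The ion number and the cooperativity are about three times those inferred in Ref. [1].

The gain continues with longer cavities. Scale the same cavity geometry at fixed density, wavelength and finesse, taking $L\simeq z_R$, $R=2w_0$ and equality in (5). Then (19) and (20) give $N_c\ge(\frac78-o(1))\,3w_0^2L/8$. Since $g_0^2/\kappa\propto w_0^{-2}$, the cooperativity grows linearly with the length, while $q$ need only decrease as $(\ln L)^{-1/2}$.

The example (21) requires $\Omega\simeq2\pi\times192$ MHz and $\omega_z\simeq2\pi\times26$ kHz. For $r_0=0.5$ mm this means $U_{rf}\simeq750$ V. It therefore calls for a different trap from that of Ref. [1], whose optimum lay at $q\simeq0.48$, outside the range of (5). In so narrow a trap, image charges and axial anharmonicity would also have to be taken into account.

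## 6 Conclusion

We have shown that linear instability sets no limit on the length or ion number of a three-dimensional Coulomb crystal in an ideal linear Paul trap, provided that $q^2(6+\ln(R/a))\le10^{-3}$ and $R\ge5a$. The crystals solve the full time-dependent equations, and their secular frequencies are below $1.16\,\omega_p$. For stable static crystals the sharp bound is $\omega_p$ itself.

These crystals can place more than 6000 ions in the mode of the cavity of Ref. [1], and their cooperativity grows in proportion to the cavity length. The proof does not address rf heating at finite temperature or laser cooling into these states. Those questions, and the extension to larger $q$, remain open.

## References

1. P. Herskind, A. Dantan, M. B. Langkilde-Lauesen, A. Mortensen, J. L. Sørensen, M. Drewsen, arXiv:0804.4589 (2008)
2. P. F. Herskind, A. Dantan, J. P. Marler, M. Albert, M. Drewsen, Nature Phys. **5**, 494 (2009)
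3. M. Albert, J. P. Marler, P. F. Herskind, A. Dantan, M. Drewsen, Phys. Rev. A **85**, 023818 (2012)
4. H. Landa, M. Drewsen, B. Reznik, A. Retzker, arXiv:1206.4006 (2012), and references therein
5. J. Wei, H. Okamoto, A. M. Sessler, Phys. Rev. Lett. **80**, 2606 (1998)
6. X.-P. Li, H. Enokizono, H. Okamoto, Y. Yuri, A. M. Sessler, J. Wei, Phys. Rev. ST Accel. Beams **9**, 034201 (2006)
7. L. Turner, Phys. Fluids **30**, 3196 (1987)
8. O. D. Kellogg, *Foundations of Potential Theory* (Springer, Berlin, 1929)
9. M. Horodecki, P. Horodecki, Phys. Rev. A **59**, 4206 (1999); N. J. Cerf, C. Adami, R. M. Gingrich, Phys. Rev. A **60**, 898 (1999)
10. R. A. Coldwell-Horsfall, A. A. Maradudin, J. Math. Phys. **1**, 395 (1960)
11. Y. Li et al., *Coherent optical control of a thousand qubits in a three-dimensional trapped-ion crystal*, arXiv:2610.17583 (2026)
12. H. Amann, E. Zehnder, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) **7**, 539 (1980)
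13. M. Lewin, *Coulomb and Riesz gases: The known and the unknown*, arXiv:2202.09240 (2022)
14. S. Serfaty, *Lectures on Coulomb and Riesz gases*, arXiv:2407.21194 (2024)
15. R. Bott, Comm. Pure Appl. Math. **9**, 171 (1956)
16. A. Cohen, F. Hernández, *A simple bound on fluctuations in the 3D Coulomb gas*, arXiv:2510.27129 (2025)
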